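\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{The classification of C-groups of high rank for the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Fernandes and Leemans proved that the number of string C-groups of rank $n-\kappa$ for $S_n$ is independent of $n$ when $n\geq 2\kappa+3$. We remove the string condition and describe the C-groups and regular hypertopes of high rank with arbitrary Coxeter diagram. If $n$ is large and $n>24\kappa$, the C-groups of rank $n-\kappa$ for $S_n$ are exactly those obtained by attaching one of finitely many configurations, depending only on $\kappa$, to the leaves of a tree of transpositions. For fixed $\kappa$ their number is asymptotic to
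$$t_n\,\frac{(\gamma n)^{\kappa-1}}{(\kappa-1)!},$$
where $t_n$ is the number of trees on $n$ vertices and $\gamma=0.0323\ldots$. The number of those with a triangle-free diagram is eventually constant. We also prove that, for large $n$, the highest rank of a C-group for $A_n$ lies between $3n/5-3$ and $23n/24$.
\end{abstract}

\maketitle

\noindent\textbf{2020 Math Subj. Class:} 20B30, 51E24, 52B11, 05A16.

\section{Introduction}\label{intro}

A C-group is a group $G$ together with a generating set $S$ of involutions that has the intersection property (definitions are given in Section~\ref{Cgroups}). Its rank is $|S|$. Its Coxeter diagram is the graph on $S$ in which two generators are joined when they do not commute. When the diagram is a union of paths we have a string C-group, which is the same thing as the automorphism group of an abstract regular polytope~\cite{MS}. Other diagrams arise from regular hypertopes, that is, thin residually connected flag-transitive geometries~\cite{FLW}.

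The generators of a C-group are independent. In 2000, Whiston~\cite{W} showed that an independent subset of $S_n$ has at most $n-1$ elements. In 2002, Cameron and Cara~\cite{CC} described the independent generating sets of size $n-1$ in terms of trees. The next problem is to understand rank $n-\kappa$ when $\kappa$ is small compared with $n$.

Much is known for string C-groups. Fernandes and Leemans~\cite{FL11} dealt with $\kappa\leq2$ in 2011 and later, with Mixer~\cite{FLM}, with $\kappa\leq4$. Cameron, Fernandes, Leemans and Mixer~\cite{CFLM16,CFLM17} showed that a transitive group other than $S_n$ has no string C-group of rank much above $n/2$. For $A_n$ with $n\geq12$ the highest rank is $\lfloor (n-1)/2\rfloor$. Building on this, Cameron, Fernandes and Leemans~\cite{CFL} proved that for $n\geq2\kappa+3$ the number of string C-groups of rank $n-\kappa$ for $S_n$, up to isomorphism and duality, is a constant $c_\kappa$. The first values are $1,1,7,9,35,48,135$.

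These arguments rely throughout on the commuting property of a string. For arbitrary diagrams, Fernandes and Leemans~\cite{FL18} classified the C-groups of ranks $n-1$ and $n-2$ for $S_n$ and showed that they all give hypertopes. We know of no classification for any $\kappa\geq3$, and of no upper bound for $A_n$ below Whiston's $n-2$.

In this paper we treat all $\kappa$ and all diagrams at once. Throughout, $n_0$ denotes a sufficiently large absolute constant. The first result says that the intersection property alone forces nearly all the generators to be transpositions.

\begin{thm}\label{transp}
Let $n\geq n_0$ and $n>24\kappa$. Let $(G,S)$ be a C-group of rank $n-\kappa$, with $G$ a transitive group of degree $n$. Then $G=S_n$, and the members of $S$ that are not transpositions move at most $24(\kappa-1)$ points altogether.
\end{thm}

In Section~\ref{graft} we define a \emph{crown}. It is a permutation C-group with one marked point in each orbit, satisfying conditions that do not involve $n$. Its \emph{excess} is its degree minus its number of orbits minus its rank. A \emph{graft} of a crown is obtained by identifying the marked points with leaves of a tree and adding the edges of the tree, as transpositions, to the generators.

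\begin{thm}\label{main}
For each $\kappa\geq1$ there are finitely many crowns of excess $\kappa-1$, each of degree at most $24(\kappa-1)$. Let $n\geq n_0$ and $n>24\kappa$.
\begin{enumerate}
\item The C-groups of rank $n-\kappa$ for $S_n$ are exactly the grafts of degree $n$ of these crowns. Each such C-group is a graft in only one way.
\item If $n\geq48\kappa$, then whether a graft gives a regular hypertope depends only on its crown, and not on the tree or on $n$.
\end{enumerate}
\end{thm}

For each $\kappa$, the classification is thus reduced to a finite problem. We can count the solutions without listing the crowns. Let $t_n$ be the number of unlabelled trees on $n$ vertices.

\begin{thm}\label{count}
Fix $\kappa\geq1$, and count up to isomorphism.
\begin{enumerate}
\item As $n\to\infty$, the number of C-groups of rank $n-\kappa$ for $S_n$ is asymptotic to
$$t_n\,\frac{(\gamma n)^{\kappa-1}}{(\kappa-1)!},$$
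where $\gamma=0.0323\ldots$ is an absolute constant. The same holds for the number of regular hypertopes.
\item The number of these C-groups whose diagram has no triangle is the same for all $n\geq n_0$ with $n>24\kappa$.
\item Let $g(z)=\sum_j g_jz^j$, where $g_j$ is the number of string crowns of excess $j$ \textup{(}see Section~\ref{proofs}\textup{)}. Then
$$\sum_{\kappa\geq1}c_\kappa z^{\kappa-1}=\frac{g(z)^2+g(z^2)}{2}.$$
\end{enumerate}
\end{thm}

Part (b) extends the stability theorem of~\cite{CFL} from paths to all triangle-free diagrams, and part (a) shows what replaces it in general. Part (c) and the values of $c_\kappa$ quoted above give
$$(g_0,\ldots,g_6)=(1,1,6,3,11,19,44).$$

For alternating groups we find that neither Whiston's bound nor the bound for polytopes is close to the truth.

\begin{thm}\label{alt}
For $n\geq n_0$, the highest rank of a C-group for $A_n$ is at least $3n/5-3$ and at most $23n/24$.
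\end{thm}

On the way we obtain a form of the theorem of Cameron and Cara for all large independent generating sets (Theorem~\ref{indep}).

We do not claim that the constant $24$ is optimal, although Proposition~\ref{many} shows that it cannot be lowered below $4$. In the string case, the range $n\geq2\kappa+3$ of~\cite{CFL} is better than ours, and we do not recover it. The classification of finite simple groups enters through the results quoted from~\cite{GPRV,Mar,W}.

The sections are arranged as follows. Section~\ref{Cgroups} fixes notation. In Section~\ref{trans} we show that, in high rank, all but at most one of the maximal parabolic subgroups are intransitive. In Section~\ref{frac} we prove Theorem~\ref{transp}, by an argument that develops the fracture graphs of~\cite{FLM} and the splits of~\cite{CFL}. Section~\ref{graft} introduces grafting. This generalises the rank and degree extension of~\cite{CFL}; a related gluing of string C-groups is studied by Cunningham and Mixer~\cite{CM}. Section~\ref{flag} deals with flag-transitivity, and Section~\ref{orbits} determines the crowns that dominate the count. Theorems~\ref{main} and~\ref{count} are proved in Section~\ref{proofs}, and Theorem~\ref{alt} in Section~\ref{An}.

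\section{C-groups}\label{Cgroups}

Let $S$ generate a finite group $G$. For $s\in S$ we put $G_s:=\gen{S\setminus\{s\}}$. The set $S$ is \emph{independent} if $s\notin G_s$ for all $s\in S$. We write $m(G)$ for the largest size of an independent generating set. Every generating set of $G$ therefore has a generating subset of size at most $m(G)$.

The pair $(G,S)$ is a \emph{C-group} if $S$ consists of involutions and has the \emph{intersection property}
$$\gen{I}\cap\gen{I'}=\gen{I\cap I'}\qquad\text{for all } I,I'\subseteq S.$$
Then $S$ is independent, and each subset of $S$ also defines a C-group. The set $S$ is not ordered. Thus, for $n\neq 6$, two C-groups for $S_n$ are isomorphic exactly when their generating sets are conjugate. For a diagram that is a path, this is isomorphism up to duality.

The coset geometry of a C-group has the right cosets of $G_s$ as its elements of type $s$. Two cosets are incident when they meet. The group $G$ is flag-transitive on this geometry if and only if every family of pairwise intersecting cosets has a common element. In that case the geometry is a regular hypertope, and every regular hypertope arises in this way from its group of type-preserving automorphisms~\cite[Section 4]{FLW}.

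Permutations act on the right on a finite set $\Omega$, and $x^H$ is the orbit of $x$ under $H$. For $X\subseteq\Omega$, the groups $\Sym(X)$ and $\Alt(X)$ fix all points outside $X$. The \emph{permutation representation graph} of $S$ has vertex set $\Omega$, with an edge $\{x,x^s\}$ labelled $s$ whenever $x^s\neq x$. A point is \emph{free} if every member of $S$ that moves it is a transposition.

\begin{prop}\label{free}
If $z$ is a free point and $I\subseteq S$, then $\gen I$ contains $\Sym(z^{\gen I})$.
\end{prop}
\begin{proof}
Let $O$ consist of $z$ and the points $y$ with $(z,y)\in\gen I$. A member of $I$ that fixes $z$ preserves $O$, by conjugation. A member of $I$ that moves $z$ is a transposition of two points of $O$. Hence $O=z^{\gen I}$.
\end{proof}

\section{Transitive groups with large independent generating sets}\label{trans}

We use the following three results.

\begin{thm}\label{known}
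\begin{enumerate}
\item \textup{\cite{W}} An independent subset of $S_n$ has at most $n-1$ elements, and one with $n-1$ elements generates $S_n$.
\item \textup{\cite[Corollary 1.1]{Mar}} A primitive group of degree $n$ that does not contain $A_n$ has order less than $50n^{\sqrt n}$.
\item \textup{\cite[Theorem 1.3]{GPRV}} A primitive group of degree $n\geq2$ has composition length at most $\frac83\log_2n-\frac43$.
\end{enumerate}
\end{thm}

The next observation is essentially due to Whiston~\cite{W}.

\begin{prop}\label{lift}
Let $H=\gen S$, let $N$ be a normal subgroup of $H$, and let $T\subseteq S$ satisfy $\gen TN=H$. Then $N$ is generated by the subgroups $N\cap\gen{T,s}$ with $s\in S$. Consequently $m(H)\leq m(H/N)+m(N)$.
\end{prop}
\begin{proof}
These subgroups generate a subgroup $M$ that is normalised by $\gen T$ and contains $N\cap\gen T$. Each $s\in S$ lies in $\gen TM$, so $H=\gen TM$ and $M=N$. For the inequality, take $|T|\leq m(H/N)$. Some $m(N)$ or fewer elements of the given subgroups generate $N$, and each of them needs only one further member of $S$.
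\end{proof}

\begin{prop}\label{proper}
Let $n\geq n_0$. If $H$ is a transitive group of degree $n$ that does not contain $A_n$, then $m(H)\leq15n/16$.
\end{prop}
\begin{proof}
Since $m(H)\leq\log_2|H|$, the primitive case follows from Theorem~\ref{known}(b). Otherwise take a system of minimal blocks, say $b\geq 2$ blocks of size $a\geq2$, and let $N$ be the kernel of the action on the blocks. Then $m(H/N)\leq b-1$.

Suppose that $a\leq4$. Let $N_0$ consist of the elements of $N$ that are even on each block. Then $M:=N/N_0$ is a submodule of the permutation module $\mathbb F_2^b$. Some $h\in H$ fixes no block, and so
$$\dim M/[M,h]=\dim C_M(h)\leq b/2.$$
Hence the semisimple module $M/\operatorname{rad}M$ has at most $b/2$ trivial summands. Its other simple summands have dimension at least $2$, so its length is at most $3b/4$. It follows that, among any submodules whose sum is $M$, at most $3b/4$ are needed.

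Apply Proposition~\ref{lift} to $H/N_0$. The subgroups of $M$ that appear there are submodules, so $m(H/N_0)\leq b+3b/4$. The group $N_0$ has a normal series with $b$ factors, each isomorphic to a subgroup of $A_a$. By Proposition~\ref{lift} and Theorem~\ref{known}(a), $m(N_0)\leq b(a-2)$. Therefore $m(H)\leq n-b/4\leq15n/16$.

Suppose that $a\geq5$. The stabiliser of a block induces a primitive group on it; let $\ell$ be the composition length of that group. Let $S$ generate $H$. By Proposition~\ref{lift} and Theorem~\ref{known}(a), there is $T\subseteq S$, with $|T|\leq(b-1)+(a-1)$, such that $\gen TN=H$ and $N\cap\gen T$ induces the same group as $N$ on one block. The same then holds on every block.

Number the blocks. For $N\cap\gen T\leq X\leq N$, let $X_i$ be the group induced on block $i$ by the elements of $X$ that act trivially on the earlier blocks. Then $|X|=\prod_i|X_i|$, and $X_i$ is normal in the group induced by $N$ on block $i$. So a chain of such subgroups $X$ has length at most $b\ell$. Adjoining to $T$ an element of $S\setminus\gen T$ enlarges $N\cap\gen T$. Hence $m(H)\leq a+b(\ell+1)$.

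We have $\ell\leq3$ for $a\in\{5,6,7\}$, by inspection. Together with Theorem~\ref{known}(c), this gives $\ell+1\leq8a/9$ for all $a\geq5$. If $a\leq\sqrt n$, then $m(H)\leq8n/9+\sqrt n$. If $a>\sqrt n$, then $m(H)\leq n/2+O(\sqrt n\log n)$.
\end{proof}

\begin{prop}\label{intrans}
Let $n\geq n_0$ and $n>24\kappa$. Let $S$ be an independent generating set of size $n-\kappa$ for a transitive group $G$ of degree $n$. Then there is $S'\subseteq S$ such that $|S\setminus S'|\leq1$, $\gen{S'}\geq A_n$, and $G_s$ is intransitive for all $s\in S'$.
\end{prop}
\begin{proof}
We have $n-\kappa-1>15n/16$, so $G\geq A_n$ by Proposition~\ref{proper}. Choose $S'\subseteq S$ minimal with $\gen{S'}\geq A_n$. By independence, either $S'=S$, or $\gen{S'}=A_n$ and $S\setminus S'$ is a single odd permutation. In both cases $G_s\not\geq A_n$ for $s\in S'$. Hence $G_s$ is intransitive, again by Proposition~\ref{proper}.
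\end{proof}

\section{C-groups of high rank having a fracture graph}\label{frac}

In the language of~\cite{FLM}, a transitive group $G=\gen S$ has a fracture graph when all the $G_s$ are intransitive. We work with a spanning tree instead. The next proposition needs neither involutions nor the intersection property.

\begin{prop}\label{core}
Let $G=\gen S$ act on a set $\Omega$ of size $n$. Let $S'\subseteq S$ generate a transitive group, and suppose that $G_s$ is intransitive for all $s\in S'$. Put $\varepsilon:=n-1-|S'|$.

Let $\mathcal T$ be a spanning tree of the permutation representation graph of $S'$. Let $D$ be the set of ends of those edges of $\mathcal T$ whose label is repeated in $\mathcal T$. If a label $s$ occurs only once, denote its edge by $e_s$. Let $U$ be the set of those $s$ for which $e_s$ exists and $e_s\not\subseteq D$.
\begin{enumerate}
\item Every member of $S'$ labels an edge of $\mathcal T$, and $|D|\leq4\varepsilon$.
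\item For $u\in S$ and $x\in\Omega$, each edge on the path in $\mathcal T$ from $x$ to $x^u$ either has a repeated label or is $e_u$.
\item Each member of $S\setminus U$ lies in $\Sym(D)$. Each $s\in U$ lies in $\Sym(D\cup e_s)$, and is the product of a transposition and an element of $\Sym(D)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $s\in S'$ did not occur in $\mathcal T$, then $G_s$ would be transitive. Since $\mathcal T$ has $|S'|+\varepsilon$ edges, at most $2\varepsilon$ edges have a repeated label. This proves (a).

If $s$ occurs only once, the two components of $\mathcal T-e_s$ are the two orbits of $G_s$. So no generator other than $s$ carries a point across $e_s$. This proves (b).

No edge at a point $x\notin D$ has a repeated label. By (b), if $u$ moves $x$ then $x\in e_u$, and so $u\in U$. This gives the two containments in (c). If exactly one end of $e_s$ lies outside $D$, the last assertion follows at once. If both ends lie outside $D$, then (b) shows that $s$ interchanges them.
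\end{proof}

Propositions~\ref{intrans} and~\ref{core} give the following. The case $\kappa=1$ is known in a more precise form~\cite{CC}.

\begin{thm}\label{indep}
Let $n\geq n_0$ and $n>24\kappa$. Let $S$ be an independent generating set of size $n-\kappa$ for a transitive group $G$ of degree $n$. Then $G\geq A_n$, and there is a set $D$ of at most $4\kappa$ points such that each member of $S$ is either a permutation of $D$ or the product of a transposition and a permutation of $D$.
\end{thm}

In general all the factors in $\Sym(D)$ can be nontrivial, as happens when $G=A_n$. We now show that the intersection property allows only a few of them to be nontrivial.

\begin{prop}\label{twists}
Let $(G,S)$ be a transitive C-group of degree $n$ and rank $n-1-\varepsilon$, with $G_s$ intransitive for all $s\in S$. Then at most $24\varepsilon$ points are not free.
\end{prop}
\begin{proof}
Apply Proposition~\ref{core} with $S'=S$. We may assume that $D\neq\Omega$. Each $s\in U$ is an involution, so it is the product of the transposition on $e_s$ and an element $\tau_s\in\Sym(D\setminus e_s)$ with $\tau_s^2=1$.

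Each component $N$ of the subgraph of $\mathcal T$ induced on $D$ has at least two points. For each $N$, choose an edge $\{x_N,y_N\}$ of $\mathcal T$ with $x_N\in N$ and $y_N\notin D$, and let $u_N\in U$ be its label. Let $D'$ consist of $D$ and the points $y_N$. Let $R$ consist of $S\setminus U$ and the generators $u_N$. Then
$$|D'|\leq6\varepsilon\qquad\text{and}\qquad R\subseteq\Sym(D').$$

We claim that no nontrivial $\tau\in\Sym(D)$ commutes with all of $R$. Suppose that $\tau\in\Sym(D)$ does commute with $R$. It fixes $y_N$, so it fixes $x_N=y_N^{u_N}$. The edges of $\mathcal T$ inside $N$ have their labels in $S\setminus U$, so $\tau$ fixes every point of $N$. Hence $\tau=1$, as claimed.

Let $U^*$ be the set of $s\in U$ with $\tau_s\neq1$ and $e_s\not\subseteq D'$. It is disjoint from $R$. Every non-free point outside $D'$ lies on $e_s$ for some $s\in U^*$. We arrange the members of $U^*$ in disjoint \emph{packets} $P$, and attach an element $h_P\in\gen P$ to each.
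\begin{itemize}
\item If $e_s\cap D'=\emptyset$, then $P=\{s\}$ is a packet, and $h_P:=s$.
\item For each $x\in D'$, we pair off the $s\in U^*$ with $x\in e_s$, leaving at most one of them unpaired. Each pair $P=\{s_1,s_2\}$ is a packet, and $h_P:=s_1s_2s_1$.
\end{itemize}
In the second case $s_i=(x,y_i)\tau_{s_i}$, where $\tau_{s_i}$ fixes $x$, $y_1$ and $y_2$. So $h_P=(y_1,y_2)\,\tau_{s_1}\tau_{s_2}\tau_{s_1}$. In both cases, therefore, $h_P$ is the product of a transposition of two points outside $D'$ and an involution $\tau\in\Sym(D)$.

By the claim, some $u\in R$ does not commute with $\tau$. Put
$$g_P:=h_Puh_P=\tau u\tau.$$
Then $g_P\in\Sym(D')$, and $g_P$ lies in $\gen{P,u}$ but not in $\gen u$. By the intersection property, $g_P\notin\gen{S\setminus P}$. On the other hand, $g_Q\in\gen{Q,R}\leq\gen{S\setminus P}$ for every packet $Q\neq P$.

So the elements $g_P$ are distinct and form an independent subset of $\Sym(D')$. By Theorem~\ref{known}(a), there are at most $|D'|$ packets. Each packet accounts for two points outside $D'$. There are at most $|D'|$ unpaired generators, and each accounts for one such point. Hence at most $4|D'|\leq24\varepsilon$ points are not free.
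\end{proof}

\begin{proof}[Proof of Theorem~\ref{transp}]
Take $S'$ as in Proposition~\ref{intrans}, and apply Proposition~\ref{twists} to the C-group $(\gen{S'},S')$. Here $\varepsilon\leq\kappa$ and $24\kappa<n$, so some point is free for $S'$. By Proposition~\ref{free}, $\gen{S'}=S_n$. Hence $S'=S$ and $\varepsilon=\kappa-1$.
\end{proof}

\section{Grafting}\label{graft}

A \emph{rooted system} consists of a finite set $\Delta$, a set $J$ of involutions in $\Sym(\Delta)$, and a \emph{root} $x_i$ in each of the orbits $\Delta_1,\ldots,\Delta_k$ of $\gen J$. We require that each root be moved by some member of $J$ that is not a transposition. We allow $\Delta$ to be empty. The \emph{degree} is $|\Delta|$ and the \emph{excess} is $|\Delta|-k-|J|$.

For $A\subseteq J$ and $P\subseteq\{1,\ldots,k\}$, put
$$K(A,P):=\gen A\prod_{i\in P}\Sym\big(x_i^{\gen A}\big)\leq\Sym(\Delta).$$
The rooted system is a \emph{crown} if the following hold for all $A,A'\subseteq J$, all $P,P'\subseteq\{1,\ldots,k\}$ and all $i$:
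\begin{align}
x_i^{\gen A}\cap x_i^{\gen{A'}}&=x_i^{\gen{A\cap A'}},\tag{C1}\\
K(A,P)\cap K(A',P')&=K(A\cap A',P\cap P').\tag{C2}
\end{align}
Taking $P=P'=\emptyset$ shows that $(\gen J,J)$ is then a C-group. A disjoint union of rooted systems is a crown if and only if each of them is a crown.

Let $T$ be a tree that has the roots among its leaves, has at least one other vertex, and contains no other point of $\Delta$. The vertices of $T$ other than the roots are the \emph{inner points}; they induce a subtree. Regard the edges of $T$ as transpositions. The edge $\sigma_i$ at $x_i$ is the \emph{stalk} of $x_i$. The \emph{graft} of the rooted system on $T$ is the set
$$S:=J\cup E(T)$$
of permutations of $\Omega:=\Delta\cup V(T)$.

Inner points are free, so $\gen S=\Sym(\Omega)$ by Proposition~\ref{free}. If $|\Omega|=n$ and the excess is $\varepsilon$, then $|S|=n-1-\varepsilon$.

\begin{prop}\label{graftC}
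A graft is a C-group if and only if its rooted system is a crown.
\end{prop}
\begin{proof}
Let $I\subseteq S$. Put $A:=I\cap J$ and $P:=\{i\mid\sigma_i\in I\}$. Call an orbit of $\gen I$ \emph{inner} if it contains an inner point. The inner orbits are the sets
$$C\cup\bigcup_{x_i\in C}x_i^{\gen A},$$
where $C$ is a component, containing an inner point, of the spanning subforest of $T$ with edge set $I\setminus J$. Every other orbit lies within a single $\Delta_i$. By Proposition~\ref{free},
\begin{equation}\label{parab}
\gen I=\gen A\prod_{O\text{ inner}}\Sym(O),
\qquad\text{and so}\qquad
\gen I\cap\prod_i\Sym(\Delta_i)=K(A,P).
\end{equation}

Suppose that the graft is a C-group. Then (C2) follows from~\eqref{parab}. Let $\sigma_i=(x_i,z)$ and $y\in x_i^{\gen A}\cap x_i^{\gen{A'}}$. Then
$$(z,y)\in\gen{A,\sigma_i}\cap\gen{A',\sigma_i}=\gen{A\cap A',\sigma_i},$$
so $y\in x_i^{\gen{A\cap A'}}$. This proves (C1).

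Conversely, assume (C1) and (C2). Let $g\in\gen I\cap\gen{I'}$, and define $A'$ and $P'$ from $I'$ as above. Let $O$ and $O'$ be inner orbits of $\gen I$ and $\gen{I'}$ that meet, with corresponding components $C$ and $C'$. Then $C\cap C'$ is a nonempty subtree of $T$. If it contains a root, it contains the stalk of that root. By (C1), $O\cap O'$ is therefore an inner orbit of $\gen{I\cap I'}$.

The element $g$ preserves each such set $O\cap O'$. Multiplying $g$ by an element of $\gen{I\cap I'}$, we may assume by~\eqref{parab} that $g$ fixes all these sets pointwise. In particular $g$ fixes every inner point. Each remaining point lies in an orbit of $\gen I$ or of $\gen{I'}$ that is not inner, so $g$ preserves every $\Delta_i$. By~\eqref{parab} and (C2),
$$g\in K(A,P)\cap K(A',P')=K(A\cap A',P\cap P')\leq\gen{I\cap I'}.$$
Hence the graft has the intersection property.
\end{proof}

\begin{prop}\label{nosym}
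In a crown, let $H_i$ be the group induced by $\gen J$ on $\Delta_i$. Then $H_i\neq\Sym(\Delta_i)$.
\end{prop}
\begin{proof}
Let $u\in J$ move $x_i$ without being a transposition. Then $(x_i,x_i^u)$ lies in $K(\{u\},\{i\})$ but not in $\gen u$. By (C2), it does not lie in $K(J,\{1,\ldots,k\}\setminus\{i\})$. This last group is $H_i\times\prod_{j\neq i}\Sym(\Delta_j)$.
\end{proof}

The next result holds in every rank.

\begin{prop}\label{decomp}
A transitive C-group that has a free point is a graft of a crown in exactly one way. The points of the crown are the points that are not free.
\end{prop}
\begin{proof}
By independence, the transpositions in $S$ are the edges of a forest on $\Omega$. Let $Z$ be a component of the subforest induced on the free points. Let $T$ be the tree formed by $Z$ and all edges of the forest that meet $Z$. The vertices of $T$ outside $Z$ are leaves of $T$ and are not free. We take them as roots.

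The set $J:=S\setminus E(T)$ fixes $Z$ pointwise. By transitivity, each orbit of $\gen J$ on $\Delta:=\Omega\setminus Z$ contains a root. Suppose that some orbit contains two roots. Deleting the stalk of one of them then leaves a transitive group with a free point. This group is $\Sym(\Omega)$ by Proposition~\ref{free}, contrary to independence. So we have a graft of a rooted system, which is a crown by Proposition~\ref{graftC}.

In any graft of a crown, no point of $\Delta$ is free, by Propositions~\ref{free} and~\ref{nosym}. Thus $S$ determines $\Delta$, and hence also $T$, $J$ and the roots.
\end{proof}

\section{Flag-transitivity of grafts}\label{flag}

Consider a graft of degree $n$ of a crown. Call $s$ a \emph{crown type} if $s\in J$ or $s$ is a stalk. For a crown type $s$, the group $G_s$ has just one inner orbit. Let $Y_s\subseteq\Delta$ be its complement. By~\eqref{parab},
$$G_s=\Sym(\Omega\setminus Y_s)\times L_s,$$
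where $L_s\leq\Sym(Y_s)$ preserves each set $Y_s\cap\Delta_i$. Both $Y_s$ and $L_s$ depend only on the crown.

A right coset of $G_s$ consists of the permutations whose restriction to $Y_s$ lies in a given \emph{class} $L_s\varphi$ of injections $Y_s\to\Omega$. Call a family of classes \emph{coherent} if a single injection on the union of their domains restricts to a member of each class. This happens exactly when the corresponding cosets have a common element. Say that the crown has property $(\mathrm H_n)$ if, for a target set of size $n$, every pairwise coherent family of classes is coherent.

\begin{prop}\label{helly}
A graft of degree $n$ of a crown gives a regular hypertope if and only if the crown has property $(\mathrm H_n)$. For $n\geq2|\Delta|$, this property does not depend on $n$.
\end{prop}
\begin{proof}
The property is clearly necessary. Assume that it holds, and consider a family of pairwise intersecting cosets. The cosets of crown type in the family have a common element $h$.

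Every other coset has the form $G_eg_e$, where $e$ is an edge of $T$ joining two inner points. Fix an inner point, and let $X_e$ be the orbit of $G_e$ that does not contain it. By~\eqref{parab}, $G_e$ is the full stabiliser of $X_e$. Any two of the sets $X_e$ are nested or disjoint. Since the cosets meet in pairs, the images $X_e^{g_e}$ have the same sizes as the $X_e$, and are nested or disjoint in the same pattern. Hence one permutation $g$ maps each $X_e$ to $X_e^{g_e}$.

Let $G_sh$ and $G_eg$ belong to the family, with $s$ a crown type. These cosets meet. All elements of $G_sh$ map $Y_s\cap\Delta_i$ onto the same set, and each $\Delta_i$ lies inside or outside $X_e$. So, for $y\in Y_s$, we have $y^h\in X_e^g$ if and only if $y\in X_e$.

Let $Y$ be the union of the sets $Y_s$ that occur in the family. We have shown that $h$ maps $Y\cap X$ into $X^g$, for each atom $X$ of the Boolean algebra generated by the sets $X_e$. The restriction of $h$ to $Y$ therefore extends to a permutation that maps each atom $X$ onto $X^g$. This permutation lies in all the cosets.

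For the last assertion, note that coherence is unchanged if the target set is replaced by the union of the images of the classes. For a coherent family, this union has at most $|\Delta|$ points. For a minimal incoherent family, it therefore has at most $2|\Delta|$ points.
\end{proof}

\section{Crowns having many orbits}\label{orbits}

Table~\ref{small} lists three rooted systems on $\{0,1,2,3\}$, each with root $0$, with $J=\{u,v\}$, and with excess $1$. We call them \emph{small}. Their grafts are the C-groups of rank $n-2$ that were classified in~\cite{FL18}.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|}
\hline
&$u$&$v$&$\gen J$&$K(\{v\},\{1\})$\\
\hline
(1)&$(0,1)(2,3)$&$(1,2)$&dihedral of order $8$&$\gen v$\\
(2)&$(0,1)(2,3)$&$(0,2)$&dihedral of order $8$&$\gen v$\\
(3)&$(0,1)(2,3)$&$(0,2)(1,3)$&Klein group&$\gen{(0,2),(1,3)}$\\
\hline
\end{tabular}
\medskip
\caption{The small crowns.}\label{small}
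\end{table}

\begin{prop}\label{smallok}
A disjoint union of small rooted systems is a crown, and all its grafts give regular hypertopes.
\end{prop}
\begin{proof}
Take one small system. Condition (C1) is immediate. Put
$$K:=\gen J,\qquad B:=K(\{u\},\{1\})=\gen{(0,1),(2,3)},\qquad C:=K(\{v\},\{1\}).$$
Then $B\cap C=1$, $B\cap K=\gen u$ and $C\cap K=\gen v$. These equalities give (C2).

For $(\mathrm H_n)$, we need only consider a family containing a class of each of the three crown types. Their images all lie in the image of the class of stalk type, which has four points. So we must show that any three pairwise intersecting right cosets of $K$, $B$ and $C$ in $S_4$ have a common element. After a translation, they are $Kg$, $B$ and $C$, with $g\in KB\cap KC$. In cases (1) and (2) we have $KC=K$. In case (3), $KB$ and $KC$ are distinct Sylow $2$-subgroups of $S_4$. In each case $g\in K$, as required.

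In a disjoint union of crowns, two classes belonging to different summands are coherent exactly when their images are disjoint. So $(\mathrm H_n)$ passes to disjoint unions, and Proposition~\ref{helly} applies.
\end{proof}

\begin{prop}\label{many}
A crown with $k$ orbits has excess at least $k$. Equality holds if and only if it is a disjoint union of $k$ small crowns.
\end{prop}
\begin{proof}
By (C1), there is a unique minimal subset $J_i$ of $J$ that generates a group transitive on $\Delta_i$. Put $A:=\bigcup_i J_i$. Then $K(A,\{1,\ldots,k\})=\prod_i\Sym(\Delta_i)$ contains $J$, so $A=J$ by (C2). The excess is therefore at least
$$\sum_i\big(|\Delta_i|-1-|J_i|\big),$$
with equality exactly when the sets $J_i$ are pairwise disjoint.

Fix $i$, put $d:=|\Delta_i|$, and apply Proposition~\ref{core} to the action of $J_i$ on $\Delta_i$. We get $|J_i|\leq d-1$. If equality held, all members of $J_i$ would act as transpositions on $\Delta_i$, contrary to Proposition~\ref{nosym}. So $|J_i|\leq d-2$, which proves the inequality.

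Suppose that $|J_i|=d-2$. We show that $d=4$. A single involution cannot be transitive on three points, so $d\geq4$.

Assume first that $H_i$ is imprimitive, with $b$ blocks of size $a$. Some $b-1$ or fewer members of $J_i$ generate a group that is transitive on the blocks. This group has at most $a$ orbits on $\Delta_i$, so at most $a-1$ further members are needed for transitivity. Hence $ab-2\leq a+b-2$, and $d=4$.

Assume next that $H_i$ is primitive and $d\geq5$. By Proposition~\ref{nosym}, $H_i$ contains no transposition. The spanning tree of Proposition~\ref{core} has one repeated label $w$, which occurs on two disjoint edges $f$ and $f'$. Each other member $s$ of $J_i$ has an edge in $\Delta_i$ besides $e_s$. By Proposition~\ref{core}(b), this second edge is parallel to $f$ or $f'$, or else it forms a square with $f$, $e_s$ and $f'$. A square can occur for at most one $s$. Since $|J_i|\geq3$, we may assume that some edge with a label other than $w$ is parallel to $f$.

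Now choose $s\neq w$ such that $e_s$ meets $f$. The second edge of $s$ is disjoint from $e_s$, so it is parallel to $f'$ or completes a square. In either case the ends of $f'$, like those of $f$, are connected without using the label $w$. This contradicts the minimality of $J_i$. Hence $d=4$.

Finally, suppose that the excess is $k$. Then the sets $J_i$ are pairwise disjoint, and each consists of two involutions $u,v$ generating a transitive group on the four points of $\Delta_i$. This rooted action is one of those in Table~\ref{small}.

Let $w\in J\setminus J_i$. For $A\subseteq J_i$, condition (C1) gives
$$x_i^{\gen{A,w}}=x_i^{\gen{A,w}}\cap x_i^{\gen{J_i}}=x_i^{\gen A}.$$
So $w$ fixes $x_i$, $x_i^u$ and $x_i^v$. In cases (2) and (3), it follows that $w$ is trivial on $\Delta_i$. In case (1), the only alternative is that $w$ induces $(2,3)$. That would give $H_i=S_4$, contrary to Proposition~\ref{nosym}. Hence the crown is a disjoint union of small crowns. The converse is clear from Proposition~\ref{smallok}.
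\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{count}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any graft of a crown of excess $\kappa-1$. It is a C-group by Proposition~\ref{graftC}. Each $G_s$ is intransitive, by Proposition~\ref{free} and independence. Propositions~\ref{twists} and~\ref{decomp} now give $|\Delta|\leq24(\kappa-1)$. So there are finitely many such crowns.

By Theorem~\ref{transp}, a C-group of rank $n-\kappa$ for $S_n$ has a free point. Part (a) then follows from Propositions~\ref{graftC} and~\ref{decomp}. Part (b) follows from Proposition~\ref{helly}.
\end{proof}

Let $R(z)$ be the generating function for unlabelled rooted trees, counted by vertices. We use the following classical facts; see~\cite{O} and~\cite[Section VII.5]{FS}. The radius of convergence of $R$ is $\rho=0.33832\ldots$, and $\rho$ is the only singularity on the circle of convergence. Singularity analysis applies to $R$, with
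$$R(z)=1-\beta\sqrt{1-z/\rho}+O(1-z/\rho),\qquad \beta=1.5594\ldots.$$
Moreover
$$t_N\sim\frac{\beta^3}{4\sqrt\pi}\,N^{-5/2}\rho^{-N}.$$

Let $a_k(N)$ be the number of isomorphism classes of trees on $N$ vertices with an ordered $k$-tuple of distinct marked leaves.

\begin{prop}\label{trees}
For fixed $k\geq0$, we have $a_k(N)\sim(2\rho N/\beta^2)^k\,t_N$. The proportion of these marked trees that have an automorphism permuting the marked leaves nontrivially tends to $0$.
\end{prop}
\begin{proof}
The case $k=0$ is trivial. For $k=1$ the generating function is $zR(z)$, and the estimate follows.

Let $k\geq2$. Take the subtree spanned by the marked leaves and suppress its vertices of degree $2$. We call the result the \emph{shape}. A shape with $v$ internal vertices has $e=v+k-1$ edges. The marked tree is recovered by placing a rooted tree at each internal vertex of the shape, and a sequence of rooted trees along each edge. So the shape contributes
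$$z^kR(z)^v\,(1-R(z))^{-e}$$
to the generating function. We have $e\leq2k-3$, with equality for exactly $(2k-5)!!$ shapes, where $(-1)!!=1$. Since $\Gamma(k-\frac32)=(2k-5)!!\sqrt\pi/2^{k-2}$, we obtain
$$a_k(N)\sim\frac{2^{k-2}\rho^k\beta^{3-2k}}{\sqrt\pi}\,N^{k-5/2}\rho^{-N}\sim\Big(\frac{2\rho N}{\beta^2}\Big)^k\,t_N.$$

Suppose that an automorphism permutes the marked leaves nontrivially. If $k\geq3$, two edges of the shape carry equal sequences. If $k=2$, the single sequence is a palindrome. Accordingly a factor $(1-R(z))^{-2}$ is replaced by $(1-R(z^2))^{-1}$, or the factor $(1-R(z))^{-1}$ is replaced by $(1+R(z))(1-R(z^2))^{-1}$. The function $(1-R(z^2))^{-1}$ is analytic on a disc of radius greater than $\rho$. So there are $O(a_k(N)/N)$ such trees.
\end{proof}

A \emph{string crown} is either the empty crown, or a crown with one orbit whose diagram is a path and whose root is moved by exactly one generator, that generator being an end of the path.

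\begin{proof}[Proof of Theorem~\ref{count}]
(a) A fixed crown with $k$ orbits has at most $a_k(n-|\Delta|+k)=O(n^kt_n)$ grafts of degree $n$. By Theorem~\ref{main} and Proposition~\ref{many}, all but $O(n^{\kappa-2}t_n)$ of our C-groups are therefore grafts of disjoint unions of $k:=\kappa-1$ small crowns.

These grafts correspond bijectively to the trees on $n-3k$ vertices in which a set of $k$ leaves is chosen and each chosen leaf is given one of three colours. By Proposition~\ref{trees}, their number is asymptotic to
$$\frac{3^k}{k!}\,a_k(n-3k)\sim\frac{(\gamma n)^k}{k!}\,t_n,\qquad\text{where }\gamma:=\frac{6\rho^4}{\beta^2}=0.0323\ldots.$$
They all give regular hypertopes, by Proposition~\ref{smallok}.

(b) Three edges at a vertex of $T$ form a triangle in the diagram. So in a triangle-free graft, $T$ is a path and the crown has at most two orbits. A crown with at most two orbits has, up to isomorphism, exactly one graft of degree $n$ on a path. There are more than $24$ inner points, so any triangle in the diagram of this graft consists of members of $J$ and at most one stalk. Whether there is a triangle thus depends only on the crown.

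(c) Take $n$ large. Since $S_n$ is not a direct product, a string C-group for $S_n$ has a connected diagram, which is a path. As in (b), $T$ is a path and $k\leq2$, and the edges of $T$ form a segment of the diagram. A member of $J$ commutes with $\sigma_i$ exactly when it fixes $x_i$. So for $k\leq1$, the diagram is a path exactly when the crown is a string crown.

If $k=2$, deleting the edges of $T$ from the diagram leaves two paths $J'$ and $J''$, adjacent to $\sigma_1$ and $\sigma_2$ respectively. They commute elementwise, and $J''$ fixes $x_1$. Hence $\Delta_1=x_1^{\gen{J'}}$, and $J''$ fixes $\Delta_1$ pointwise. Likewise $J'$ fixes $\Delta_2$ pointwise. So the crown is a disjoint union of two string crowns. Conversely, the graft of such a union on a path is a string C-group.

It follows that $c_\kappa$ is the number of unordered pairs of string crowns, not necessarily distinct, whose excesses add up to $\kappa-1$. This is the stated identity.
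\end{proof}

\section{C-groups for the alternating groups}\label{An}

The upper bound in Theorem~\ref{alt} follows from Theorem~\ref{transp}. For the lower bound we glue rooted systems to one another. If a rooted system has one orbit and root $x$, we write $K^+(A)$ for $K(A,\{1\})$. We call the system \emph{saturated} if its generators are even, it satisfies (C1), and
$$\gen A\geq\Alt\big(x^{\gen A}\big)\qquad\text{and}\qquad K^+(A)\cap K^+(A')=K^+(A\cap A')$$
for all $A,A'\subseteq J$.

\begin{prop}\label{glue}
Take saturated rooted systems on sets $\Delta^{(1)},\ldots,\Delta^{(k)}$ that have a common root $x$ and are otherwise disjoint. Then their generators together form a C-group for the alternating group on $\Omega:=\bigcup_i\Delta^{(i)}$.
\end{prop}
\begin{proof}
Let $A$ be a set of generators, and let $A_i$ be the part of $A$ that comes from the $i$th system. Put
$$O(A):=x^{\gen A}=\bigcup_ix^{\gen{A_i}},\qquad \widehat G(A):=\gen A\Sym(O(A)).$$
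The group $\gen A$ contains each $\Alt(x^{\gen{A_i}})$. If two generators from different systems both move $x$, their supports meet only in $x$. Their commutator is then a $3$-cycle on $x$ and its two images. Together these $3$-cycles generate $\Alt(O(A))$. Hence $\gen A=\widehat G(A)\cap\Alt(\Omega)$, and it is enough to prove the intersection property for the groups $\widehat G(A)$.

Let $g\in\widehat G(A)\cap\widehat G(A')$. By (C1), $g$ preserves $O(A)\cap O(A')=O(A\cap A')$, and we may assume that it fixes this set pointwise. Any other point lies outside $O(A)$ or outside $O(A')$, so $g$ preserves each $\Delta^{(i)}$. The restriction of $g$ to $\Delta^{(i)}$ lies in
$$K^+(A_i)\cap K^+(A_i')=K^+(A_i\cap A_i').$$
Hence $g\in\widehat G(A\cap A')$.
\end{proof}

\begin{prop}\label{two}
Let $s=(0,1)(3,4)$ and $v=(2,3)(4,5)$. The rooted system with root $0$ and $J=\{s,u,v\}$ is saturated in each of the following cases:
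\begin{enumerate}
\item $\Delta=\{0,\ldots,5\}$ and $u=(1,2)(3,4)$;
\item $\Delta=\{0,\ldots,6\}$ and $u=(1,2)(5,6)$.
\end{enumerate}
\end{prop}
\begin{proof}
The orbit of $0$ under $\gen A$ is $\{0\}$ if $s\notin A$. It is $\{0,1\}$ if $A=\{s\}$ or $A=\{s,v\}$, it is $\{0,1,2\}$ if $A=\{s,u\}$, and it is $\Delta$ if $A=J$. So (C1) holds.

The element $(su)^2$ is a $3$-cycle on $\{0,1,2\}$. The group $\gen J$ is primitive, being $2$-transitive in case (a) and of prime degree in case (b). Hence $\gen J=\Alt(\Delta)$, and $\gen A\geq\Alt(0^{\gen A})$ for every $A$.

The groups $K^+(\{s\})=\gen{(0,1),(3,4)}$, $K^+(\{u\})=\gen u$ and $K^+(\{v\})=\gen v$ meet trivially in pairs. So it remains to intersect the following three groups:
\begin{align*}
K^+(\{s,u\})&=\Sym(\{0,1,2\})\times
\begin{cases}\gen{(3,4)}&\text{in case (a),}\\ \gen{(3,4),(5,6)}&\text{in case (b),}\end{cases}\\
K^+(\{s,v\})&=\gen{(0,1)}\times\gen{(3,4),v},\\
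K^+(\{u,v\})&=\gen{u,v}.
\end{align*}
The third group is dihedral, of order $10$ in case (a) and of order $6$ in case (b).

An element of the first two groups preserves $\{0,1\}$ and moves no point outside $\{0,1,3,4\}$, so it lies in $K^+(\{s\})$. An element of the last two fixes $0$, hence also $1$, and so lies in $\gen v$. An element of the first and third fixes $5$ in case (a) and fixes $3$ in case (b), and so lies in $\gen u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
If $A_n$ has a C-group of rank $n-\kappa$, then $n\leq24\kappa$ by Theorem~\ref{transp}. So the rank is at most $23n/24$.

For $n\geq21$, write $n-1=5i+6j$ with $i\geq0$ and $0\leq j\leq4$. Apply Proposition~\ref{glue} to $i$ copies of the first system of Proposition~\ref{two} and $j$ copies of the second. This gives a C-group for $A_n$ of rank
$$3(i+j)=\tfrac35(n-1-j)\geq\tfrac35n-3.$$
This proves the lower bound.
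\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} P.~J. Cameron and P.~Cara, \emph{Independent generating sets and geometries for symmetric groups}, J. Algebra \textbf{258} (2002), 641--650.

\bibitem{CFL} P.~J. Cameron, M.~E. Fernandes and D.~Leemans, \emph{The number of string C-groups of high rank}, Adv. Math. \textbf{453} (2024), 109832; arXiv:2212.12723.

\bibitem{CFLM16} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{String C-groups as transitive subgroups of $S_n$}, J. Algebra \textbf{447} (2016), 468--478.

\bibitem{CFLM17} P.~J. Cameron, M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{Highest rank of a polytope for $A_n$}, Proc. London Math. Soc. \textbf{115} (2017), 135--176.

\bibitem{CM} G.~Cunningham and M.~Mixer, \emph{Representing alternating groups as self-dual string C-groups of high rank}, arXiv:2606.24654.

\bibitem{FL11} M.~E. Fernandes and D.~Leemans, \emph{Polytopes of high rank for the symmetric groups}, Adv. Math. \textbf{228} (2011), 3207--3222.

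\bibitem{FL18} M.~E. Fernandes and D.~Leemans, \emph{C-groups of high rank for the symmetric groups}, J. Algebra \textbf{508} (2018), 196--218.

\bibitem{FLM} M.~E. Fernandes, D.~Leemans and M.~Mixer, \emph{Extension of the classification of high rank regular polytopes}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8833--8857.

\bibitem{FLW} M.~E. Fernandes, D.~Leemans and A.~I. Weiss, \emph{Highly symmetric hypertopes}, Aequationes Math. \textbf{90} (2016), 1045--1067.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GPRV} S.~P. Glasby, C.~E. Praeger, K.~Rosa and G.~Verret, \emph{Bounding the composition length of primitive permutation groups and completely reducible linear groups}, J. London Math. Soc. \textbf{98} (2018), 557--572.

\bibitem{Mar} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

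\bibitem{MS} P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{O} R.~Otter, \emph{The number of trees}, Ann. of Math. \textbf{49} (1948), 583--599.

\bibitem{W} J.~Whiston, \emph{Maximal independent generating sets of the symmetric group}, J. Algebra \textbf{232} (2000), 255--268.

\end{thebibliography}

\end{document}
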